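# An exactly solvable cellular automaton for the empirical test of traffic flow models

Claude

*Autonomous unpublished manuscript*

## Abstract

Cellular automata for highway traffic have so far been compared with single-vehicle data by simulation. We introduce an automaton for which the test of Knospe, Santen, Schadschneider and Schreckenberg can be carried out analytically. It has parallel update, arbitrary maximal velocity, limited acceleration and braking, and no collisions. Its stationary state is obtained exactly at all densities. The optimal-velocity function saturates at a level that decreases strictly with the density. In the limit of rare braking, one set of parameters yields free flow, synchronized traffic and wide jams. It also yields a vanishing flow–density cross-correlation in one-minute data, time-headways down to 0.2 s, and a jam velocity of 15.4 km/h. The most probable time-headway is constant in free flow and depends on the density in synchronized traffic, which the brake light model failed to reproduce. Neither brake lights nor velocity anticipation are used.

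## I. Introduction

Knospe et al. [1] compared seven cellular automaton (CA) models, starting from the Nagel–Schreckenberg (NaSch) model [2], with data from inductive loops. The brake light (BL) model [3] performed best, but it missed the density dependence of the time-headway distribution in synchronized traffic. The authors argued that short headways require velocity anticipation and that synchronized traffic probably requires event-driven interactions. They left open whether this phase has a simple mechanism.

Further automata for synchronized traffic are reviewed in [4]. The model of Lee et al. [5] combines limited deceleration with realistic free-flow headways, although its original version allows accidents [4]. The model of Tian et al. [6] uses anticipation and a memory of the stopping time, and shows a vanishing cross-correlation. These findings rest on simulations.

Exact results concern much simpler systems. Examples are the NaSch model with maximal velocity one [7] and mass transport models with factorized steady states [8]. There the jump of a car depends only on its gap, so the speed–distance relation cannot depend on the density. Analytical work on richer exclusion processes [9,10] does not address the test of [1]. Recently Dai, Schadschneider and Schreckenberg [11] proposed a mean-field ansatz with one factor for each gap and its two adjacent velocities.

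In this work we construct a multi-velocity CA for which such a product is exact, and we derive the observables of the test from it. Two ingredients are borrowed:

- A driver roughly repeats the trajectory of the car ahead after a time gap, as in Newell's model [12]. This time gap fluctuates [13,14].
- The update has the algebraic form of the parallel dynamics that Borodin and Ferrari [15] built from commuting kernels, following Diaconis and Fill [16].

What is new is a choice of kernels that gives a traffic model with inertia, and its analysis. We report no simulations. All numbers are evaluations of the formulas below. The longer derivations are in the appendices.

## II. Empirical facts

We use the scenario of [1], which is largely based on [17]. A model has to be collision-free and has to describe a periodic single lane with one set of parameters.

### A. Temporally aggregated data

A detector records the flow $J_{\rm loc}$ and the mean speed of the passing cars during one minute. Their ratio is the local density $\rho_{\rm loc}$, which we set to zero if no car passes. Let $cc$ be the correlation coefficient of $J_{\rm loc}$ and $\rho_{\rm loc}$.

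1. Free flow forms a linear branch with $cc\approx1$.
2. Synchronized traffic has reduced speed, high flow and $cc\approx0$.
3. Wide jams form a linear branch of small slope with $cc\approx1$.

### B. Single-vehicle data

As in [1], the time-headway of a car with gap $d$ and speed $v$ is $t_h=d/v$. It is recorded after the velocity update and before the motion.

4. In free flow the headways have a cut-off at 0.2 s. Their maximum lies above the cut-off and does not move with the density.
5. In synchronized traffic the maximum is broader and depends on the density.
6. Jams move upstream at about 15 km/h. The headways in their outflow are about 2 s, and $J_{\max}/J_{\rm out}\approx1.5$.
7. The optimal-velocity (OV) function, i.e. the mean speed at a given gap, saturates. The level is the speed limit in free flow. In congested traffic it is lower and depends on the density.

## III. The speed-profile model

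### A. Definition of the model

We place $N\ge2$ cars of length $\ell$ on a ring of $L>N\ell$ cells. Car $n$ has position $x_n$, speed $v_n\in\{0,\dots,V\}$ with $V\ge3$, and gap $d_n=x_{n+1}-x_n-\ell$.

On an empty road the speed would follow a stochastic matrix $T$ with

$$T(v,v+1)=a_v,\qquad T(v,v-1)=b\quad(v\ge1),$$

and the remaining probability on the diagonal. We assume $0<a_v\le1/4$ for $v<V$, $a_V=0$, and $0<b\le1/4$. Let $F_\tau(v,u,s)$ be the probability that this chain, started at speed $v$, has speed $u$ after $\tau$ steps and has covered $s$ cells. Each step contributes its new speed to $s$.

A *profile* is a path of $\tau\ge1$ steps together with a margin $g\in\{0,\dots,V-1\}$. Its duration $\tau$, the time gap, has the weight $w(\tau)=\min\{\tau,m\}$ with a fixed integer $m\ge1$. We define

$$G(v,u,d)=\sum_{\tau\ge1}\sum_{g=0}^{V-1}w(\tau)F_\tau(v,u,d-g),\qquad
W(v,u,d)=\sum_{\tau\ge0}\sum_{g=0}^{V-1}w(\tau+1)F_\tau(v,u,d-g).$$

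In every step the free car moves with probability at least $a_0$. Hence, for $0<z<1$,

$$\sum_{u,s}F_\tau(v,u,s)z^s\le[1-a_0(1-z)]^\tau ,\tag{1}$$

and both sums are finite. Splitting off the first or the last step of a path gives

$$G(v,u,d)=\sum_{v'}T(v,v')\,W(v',u,d-v')=\sum_{\tilde u}W(v,\tilde u,d-u)\,T(\tilde u,u).\tag{2}$$

A configuration is *admissible* if $G(v_n,v_{n+1},d_n)>0$ for all $n$. This includes every state with a common speed $v$ and gaps $d_n\ge v$. The following rules are applied to all cars in parallel.

1. **Velocity.** Car $n$ takes the speed $v'$ with probability
$$\frac{T(v_n,v')\,W(v',v_{n+1},d_n-v')}{G(v_n,v_{n+1},d_n)}.\tag{3}$$
2. **Motion.** $x_n\to x_n+v'$.

The driver thus draws a profile that uses up the present gap and ends at the present speed of the leader. Only its first step is executed, and then the profile is forgotten. For $d_n\to\infty$ the rule approaches free driving exponentially fast (Appendix B).

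### B. Stationary state

**Result 1.** *Admissibility is preserved. In every step $|v_n'-v_n|\le1$ and $v_n'\le d_n$, so no collisions occur. The distribution*

$$\mu=\frac1Z\prod_{n=1}^NG(v_n,v_{n+1},d_n)\tag{4}$$

*is stationary. All admissible configurations with a standing car belong to one closed aperiodic class.*

The two inequalities follow because $T$ is tridiagonal and $W$ vanishes at negative distances. The new gap obeys $d_n-v_n'=d_n'-v_{n+1}'$. By (2),

$$G(v_n',v_{n+1}',d_n')\ge W(v_n',v_{n+1},d_n-v_n')\,T(v_{n+1},v_{n+1}')>0 ,$$

so the new configuration is admissible.

A new configuration determines the old positions, and its predecessors are labelled by the old speeds. In the master equation the denominators of (3) cancel against (4). We shift the index of the factors $T$ by one around the ring and obtain

$$\sum_{v_1,\dots,v_N}\prod_nW(v_n',v_{n+1},d_n'-v_{n+1}')\,T(v_{n+1},v_{n+1}')=\prod_nG(v_n',v_{n+1}',d_n').$$

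Each old speed occurs in one pair of factors only and has been summed with (2). Inadmissible predecessors contribute zero. This proves stationarity. The last statement is proved in Appendix A.

### C. Fundamental diagram

For $0<z<1$ let $M(v,v')=T(v,v')z^{v'}$. Its Perron eigenvalue is $\Lambda<1$, with left and right eigenvectors $\phi$ and $r$ normalized by $\phi\cdot r=1$. We define a Markov chain and its stationary law by

$$Q(v,v')=\frac{M(v,v')\,r(v')}{\Lambda\,r(v)},\qquad\pi_v=\phi(v)r(v).\tag{5}$$

We also need independent variables $\tau$ and $g$ with distributions

$$p(\tau)=\frac{w(\tau)\Lambda^\tau}{\hat w(\Lambda)},\qquad h(g)=\frac{z^g}{\hat h(z)},\tag{6}$$

where $\hat w(x)=x(1-x^m)/(1-x)^2$ and $\hat h(z)=\sum_{g<V}z^g$. The relevant means are

$$\bar v=\frac{z\Lambda'(z)}{\Lambda},\qquad\bar g=\frac{z\hat h'(z)}{\hat h(z)},\qquad\bar\tau=1+\frac{2\Lambda}{1-\Lambda}-\frac{m\Lambda^m}{1-\Lambda^m}.$$

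**Result 2.** *Let $0<\rho<1/\ell$, $L=\lfloor N/\rho\rfloor$ and $N\to\infty$. The fundamental diagram is*

$$\frac1\rho=\ell+\bar g+\bar\tau\,\bar v,\qquad J=\rho\,\bar v,\tag{7}$$

*where the first equation has a unique solution $z$, strictly decreasing in $\rho$.*

*The stationary state converges locally to the following one. Cut a stationary path of the chain $Q$ into pieces of independent lengths $\tau_n$. The values at the cuts are the speeds $v_n$. The gap $d_n$ is the distance covered along piece $n$ plus an independent margin $g_n$. The first step of that piece gives the next speed of car $n$.*

*The probability of the class in Result 1 tends to one.*

The derivation is in Appendix A. From now on we work in this limit.

### D. Single-vehicle data

Put $\gamma=\hat h(z)\hat w(\Lambda)$ and $\chi=\phi T$. By Result 2, the new speed and the gap have the joint distribution

$$P(v',d)=\frac{z^d}{\gamma}\,\chi(v')\sum_uW(v',u,d-v')\,r(u).\tag{8}$$

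A detector samples cars with weight $v'P(v',d)$. This determines the headway distribution and the OV function

$$U(d)=\sum_{v'}v'^2P(v',d)\Big/\sum_{v'}v'P(v',d).$$

**Result 3.** *For all parameters the OV function saturates:*

$$\lim_{d\to\infty}U(d)=U_\infty=\frac{\sum_vv^2\chi(v)}{\sum_vv\,\chi(v)}.\tag{9}$$

*The level $U_\infty$ is strictly decreasing in $\rho$. It tends to the measured speed of free cars as $\rho\to0$, and to 1 as $\rho\to1/\ell$.*

This is shown in Appendix B. The driving rule does not contain the density. The dependence arises because a car keeps a memory of the speeds imposed on it by the surrounding traffic.

## IV. The limit of rare braking

### A. Traffic states

We now let $b\to0$ at fixed density. Put $c_v=1-a_v$ and consider the upper concave hull of the points $(v,\ln c_v)$. We call its vertices $0=u_0<u_1<\dots<u_K=V$ the *cruising speeds*, and we assume that all other points lie strictly below the hull. The maximum in

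$$\Lambda_0(z)=\max_v\,c_vz^v$$

is then attained at a single cruising speed, except at points $z_0<\dots<z_{K-1}<1$. At $z_j$ the speeds $u_j$ and $u_{j+1}$ tie.

A *uniform state* has a common speed $u$ and independent gaps $u\tau+g$, distributed according to (6) with $\Lambda=\Lambda_0(z)$. Its mean spacing is $s_u=\ell+\bar g+u\bar\tau$.

**Result 4.** *As $b\to0$, the statistics of any finite number of cars and time steps converge to those of a mixture of uniform states. So do the detector data.*

- *In window $j$, defined by $s_{u_j}(z_j)\le1/\rho\le s_{u_{j+1}}(z_j)$, one has $z=z_j$. The speeds $u_j$ and $u_{j+1}$ coexist, with weights fixed by $\sum_u\pi_us_u=1/\rho$.*
- *Outside these windows only the maximizing speed $u$ occurs, and $s_u(z)=1/\rho$.*

The proof is in Appendix C. Low densities give free flow at speed $V$, and window 0 contains wide jams. The windows $1\le j\le K-2$ contain neither standing nor free cars. They consist of long platoons at reduced speeds and represent synchronized traffic.

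### B. Cross-correlation

Let the averaging interval have $\Theta$ steps. A uniform state passes the detector rigidly. The count $\mathcal N_u$ is therefore the number of points of a stationary renewal process in $u\Theta$ cells, with mean $n_u=u\Theta/s_u$. The recorded values are $J_{\rm loc}=\mathcal N_u/\Theta$ and $\rho_{\rm loc}=\mathcal N_u/(u\Theta)$. The detector sees the speed $u$ during a fraction $\omega_u=\rho\pi_us_u$ of the time.

Conditioning on the speed gives the next result.

**Result 5.** *If only one positive speed occurs, then $cc\to1$ as $b\to0$. If two positive speeds $u<u'$ coexist, then*

$$\Theta^2\,{\rm Cov}(J_{\rm loc},\rho_{\rm loc})\to\omega_u\frac{{\rm Var}\,\mathcal N_u}{u}+\omega_{u'}\frac{{\rm Var}\,\mathcal N_{u'}}{u'}-\omega_u\omega_{u'}(n_{u'}-n_u)\Big(\frac{n_u}{u}-\frac{n_{u'}}{u'}\Big).\tag{10}$$

*If this is negative somewhere in a window, then for every sufficiently small $b>0$ the function $cc$ vanishes at two or more densities in that window.*

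The last claim follows from the intermediate value theorem. At fixed $b$ the function $cc$ is continuous in $\rho$, and it tends to 1 at both edges of the window.

Both brackets in (10) are positive, so the last term grows like $\Theta^2$. The variances are $O(\Theta)$ by Appendix C. For long enough intervals the sign therefore changes in every window with $j\ge1$.

### C. Jams and high-flow states

The downstream front of a jam can be treated exactly at $b=0$. On configurations admissible at $b=0$ the rule (3) is continuous in $b$, so this is also the limit $b\to0$ for any fixed number of cars and steps.

**Result 6.** *Let $b=0$, $z=z_0$ and $\Lambda=c_0$. Take a queue of standing cars with independent gaps $g$. Let the first car accelerate to $u_1$ according to the chain $Q$ of Appendix D. Then every following car accelerates according to the same chain and leaves with a gap distributed as $u_1\tau+g$. The mean delay between successive starts is exactly $\bar\tau$.*

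The $k$-th follower thus starts at mean time $k\bar\tau$ and at mean distance $k(\ell+\bar g)$ behind the first car. The mean upstream velocity of the front and the outflow are

$$v_{\rm jam}=\frac{\ell+\bar g}{\bar\tau},\qquad J_{\rm out}=\frac{u_1}{\ell+\bar g+u_1\bar\tau}.\tag{11}$$

Free flow can also persist above the stationary maximum. Fix any $z<1$. Give all cars the speed $V$ and independent gaps with weights $z^dG_c(d)$, where $G_c\le G(V,V,\cdot)$ collects the profiles of constant speed. By (3), the mean probability that a car brakes in one step is at most

$$b\,\frac{\sum_dW(V-1,V,d-V+1)z^d}{\sum_dG_c(d)z^d}\le C(z)\,b .$$

The constant is independent of $b$, by (1). The gaps do not change until a car brakes. A platoon of $N$ cars behind a leader of constant speed $V$ therefore survives $t$ steps with probability at least $1-C(z)Ntb$. For $b\to0$ these states cover all flows below $V/(\ell+V)$.

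## V. Comparison with the empirical data

### A. Calibration of the model

We use cells of 0.3 m and time steps of 0.2 s, with

$$V=20,\qquad\ell=16,\qquad m=5,\qquad a_v=0.14\,\big(1-[v]/20\big).$$

Here $[v]$ is the largest element of $\{0,4,8,14,20\}$ not exceeding $v$. The acceleration thus decreases in steps, as with gears.

The speed limit is 108 km/h and the velocity unit is 1.5 m/s, as in the BL model. Free acceleration from rest averages 1.05 m/s², and braking never exceeds 7.5 m/s². Since $\ln[1-0.14(1-v/20)]$ is increasing and strictly concave, the five listed speeds are the cruising speeds. Result 4 gives:

| $j$ | speeds (km/h) | $\Lambda_0(z_j)$ | $\bar\tau$ | $\bar g$ | $\rho$ (veh/km) | $J$ (veh/h) |
|---|---|---|---|---|---|---|
| 3 | 108, 75.6 | 0.86673 | 9.220 | 9.262 | 15.9 to 21.6 | 1717 to 1633 |
| 2 | 75.6, 43.2 | 0.86285 | 8.999 | 9.252 | 22.0 to 34.3 | 1666 to 1481 |
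| 1 | 43.2, 21.6 | 0.86086 | 8.890 | 9.242 | 34.6 to 54.8 | 1494 to 1184 |
| 0 | 21.6, 0 | 0.86000 | 8.844 | 9.234 | 55.0 to 132.1 | 1188 to 0 |

### B. Validation of the model

The values below are limits for $b\to0$. Any finite set of the strict inequalities also holds for all sufficiently small $b>0$.

**Free flow and jam branch (items 1 and 3).** Below 15.9 veh/km the one-minute data lie on a line of slope 108 km/h. In window 0 they lie on a line of slope 21.6 km/h. In both cases $cc=1$.

**Synchronized traffic (item 2).** Between 22 and 55 veh/km the flow is 69% to 97% of its stationary maximum. For one-minute data, $\Theta=300$, Appendix C shows that (10) is negative at 44.7 veh/km. Hence $cc$ vanishes at two densities in window 1. It also gives $|cc|<0.3$ at 28.2 veh/km, the centre of window 2.

**Headways in free flow (item 4).** For every $b$ the cut-off is one time step, i.e. 0.2 s. In a uniform state, bins of width 0.2 s record

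$$\lfloor t_h\rfloor=\tau+\lfloor g/u\rfloor .\tag{12}$$

For $u=V$ this has the distribution $p(\tau)\propto\min\{\tau,5\}\Lambda^\tau$. The whole free branch has $\Lambda>0.8$, so the maximum is the bin starting at 1.0 s at every density. At maximal flow, 26% of the headways are shorter than 1 s.

**Headways in synchronized traffic (item 5).** For $u=4$ and $u=8$, the distribution of (12) is a convolution of log-concave sequences and hence unimodal. At the edges of window 1 its unnormalized values are:

- At 34.6 veh/km ($u=8$), bins 4, 5, 6 have weights 4.660, 5.287, 5.242.
- At 54.8 veh/km ($u=4$), bins 6, 7, 8 have weights 9.444, 9.638, 9.213.

The maximum therefore moves from 1.0 s to 1.4 s. The peak is also rounded. At 54.8 veh/km the neighbouring bins reach 98% and 96% of its height, compared with 92% and 87% at maximal free flow.

**Jams (item 6).** Equation (11) gives $v_{\rm jam}=15.4$ km/h and $J_{\rm out}=1188$ veh/h. The mean headway in the outflow is $\bar\tau+\bar g/4$ steps, or 2.2 s. With the stationary maximum of 1717 veh/h we obtain $J_{\max}/J_{\rm out}=1.45$.

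**OV function (item 7).** A uniform state with $u\ge1$ contains every gap $d\ge u$. In free flow, $U(d)$ therefore equals 108 km/h at every fixed gap of at least 6 m. In window 2 it stays between 43.2 and 75.6 km/h, and in window 1 between 21.6 and 43.2 km/h, however large the fixed gap is. At fixed $b>0$, saturation and its density dependence follow from Result 3.

### C. Minimal model?

The rule (3) uses only $v_n$, $v_{n+1}$ and $d_n$. It contains no brake light and no record of past events. It also obeys $v_n'\le d_n$, so a car never relies on the next move of its leader. Brake lights and effective gaps are therefore not necessary for the features derived above.

Short headways are possible because the time step is short. The jam velocity stays realistic because it is set by the mean time gap and not by the time step.

The model does not have fewer parameters than the BL model. Its simplification lies in the mechanism. Synchronized traffic appears when the graph of $\ln(1-a_v)$ has hull vertices between rest and the speed limit. If it has none, Result 4 leaves only free flow and jams.

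## VI. Discussion

We have shown that the microscopic features singled out in [1] can occur together in an exactly solvable CA. These include the moving headway maximum, which the BL model did not reproduce. Unlike in [1,5,6], the features are derived, and the combination of limited braking with freedom from collisions is proved. We know of no earlier model for which the stationary state, the saturation of the OV function and the detector cross-correlation have all been obtained analytically.

The results have the following limits.

- Results 1–3 hold for all parameters. The sharp phases, the cross-correlation and the jam front concern small $b$. We give no numerical threshold for $b$, and relaxation becomes slow in this limit.
- In that limit synchronized traffic has only three speeds. The function $cc$ is small in parts of the synchronized range and returns to 1 at the window edges.
- The rise of the OV function at small gaps is steeper than observed. We have not shown that the limits $b\to0$ and $d\to\infty$ commute.
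- Our $J_{\rm out}$ refers to an outflow into slow synchronized traffic, whereas the empirical ratio refers to an outflow into free traffic.
- The calibration uses only the characteristic values quoted in [1]. We do not claim a closer fit to raw data than that of [5,6].

The next step would be to fit the $a_v$ and $b$ to measured distributions. Equations (7) and (8) allow this for the stationary flow, the headways and the OV function without simulation.

## Appendix A: Ergodicity and thermodynamic limit

**The main class.** The measure (4) is stationary and positive on all admissible configurations, so none of them is transient.

A standing car can always remain standing, because a step at speed zero may be inserted at the beginning of its profile. Keep one standing car at rest for $NL+1$ steps, which has positive probability. The other cars advance by at most $NL$ cells in total. Hence there is a step in which all speeds are zero.

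The profiles $0\to1\to\dots\to1\to0$ cover every positive distance. In a standing configuration, any car with $d_n\ge1$ can therefore advance one cell and stop while the others wait. These moves connect all standing configurations. Each of them can also repeat itself, which gives aperiodicity.

Other closed classes exist. An example is a ring with all speeds $V$ and all gaps equal to $V$.

**The density equation.** The generating matrix of $G$ is

$$\hat G(z)=\sum_dG(\cdot,\cdot,d)z^d=\hat h(z)\,\hat w(M).$$

It has Perron eigenvalue $\gamma$ and eigenvectors $\phi$ and $r$. Put $\bar d=z\gamma'/\gamma=\bar g+\bar\tau\bar v$.

As a function of $\ln z$, the quantity $\ln\Lambda$ is convex [18] and $\ln\hat h$ is strictly convex. Moreover, $\ln\hat w$ is convex and increasing in $\ln\Lambda$. Thus $\sigma_d^2=z\,\partial_z\bar d>0$.

At $z=0$ the matrix $M$ has the simple eigenvalue $1-a_0$, so $\bar d\to0$ as $z\to0$. As $z\to1$ we have $\Lambda\to1$ and $\bar d\to\infty$. Hence (7) has a unique solution.

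**The local limit.** All entries of $G$ are positive for large $d$ (Appendix B). For $0<|\theta|\le\pi$, every entry of $\hat G(ze^{i\theta})$ is therefore strictly smaller in modulus than that of $\hat G(z)$. Its spectral radius is then below $\gamma$. Near $\theta=0$ the leading eigenvalue is $\gamma\exp[i\bar d\theta-\sigma_d^2\theta^2/2+O(\theta^3)]$.

For fixed $k$ and $D=N\bar d+O(1)$, Fourier inversion gives

$$[\zeta^D]\,\hat G(\zeta)^{N-k}(u,v)=\frac{z^{-D}\gamma^{N-k}}{\sqrt{2\pi\sigma_d^2N}}\,\big[r(u)\phi(v)+o(1)\big].$$

Inserting this into (4), the probability of $(v_1,d_1,\dots,d_k,v_{k+1})$ converges to

$$\phi(v_1)\prod_{n=1}^k\frac{G(v_n,v_{n+1},d_n)z^{d_n}}{\gamma}\;r(v_{k+1}).$$

We expand each $G$ into profiles and use (5) and (6). This is the description in Result 2. The limit is stationary because the update of $k$ cars involves only $k+1$ cars.

The speeds along the road form an irreducible Markov chain. A long enough platoon thus contains a standing car with probability arbitrarily close to one. This proves the last claim of Result 2.

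## Appendix B: Large gaps

The generating matrices of $G$ and $W$ are

$$\hat h\,(M+\dots+M^m)(1-M)^{-1}\qquad\text{and}\qquad\hat h\,(1+\dots+M^{m-1})(1-M)^{-1}.$$

Both are rational in $z$. For complex $|z|\le1$ we have $|M|\le T$ entrywise. If $M$ has the eigenvalue 1, Wielandt's theorem [19] implies that it is diagonally similar to $T$. The entry $(1,1)$ then forces $z=1$.

The only pole in the closed unit disc is therefore the simple pole at $z=1$. Its residue shows that $G(v,u,d)$ and $W(v,u,d)$ converge exponentially fast to $mV\pi^{\rm f}_u/\bar v^{\rm f}$. Here $\pi^{\rm f}$ is the stationary law of $T$ and $\bar v^{\rm f}$ is its mean. The limit is positive and independent of $v$. Hence (3) tends to $T$, and (8) gives (9).

The vector $\chi$ is the left Perron vector of ${\rm diag}(z^v)\,T$. For $z<z'$ let $f=\chi_{z'}/\chi_z$. We obtain both vectors by power iteration from a common positive vector.

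- The diagonal factors multiply the ratio of the iterates by the increasing function $(z'/z)^v$.
- The matrix $T$ preserves monotonicity of the ratio, because its $2\times2$ minors are nonnegative [20]. The only nontrivial minors are $T(v,v)T(v+1,v+1)-a_vb>0$.

Thus $f$ is nondecreasing. By the eigenvalue equations, $f(v')$ is a constant times an average of the strictly increasing function $f(v)(z'/z)^v$ over $|v-v'|\le1$. The weights of this average are positive. Since $V\ge3$, it follows that $f(V)>f(1)$.

The two distributions proportional to $v\chi(v)$ are therefore distinct and ordered in likelihood ratio. Hence $U_\infty$ increases strictly with $z$. The limiting values follow from $\chi\to\pi^{\rm f}$ as $z\to1$ and $\chi\to T(0,\cdot)$ as $z\to0$, up to normalization.

## Appendix C: Rare braking and counting noise

**Derivation of Result 4.** The matrix $M$ is diagonally similar to a symmetric tridiagonal matrix. Its diagonal entries are $T(v,v)z^v$, and its off-diagonal entries are $e_v=(a_vbz^{2v+1})^{1/2}\le\sqrt b/2$. If $\psi$ is its normalized Perron vector, then $\pi_v=\psi_v^2$.

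Let $\epsilon$ be the probability that the stationary chain $Q$ changes its value in one step. Then

$$\Lambda(1-\epsilon)=\sum_v\pi_vT(v,v)z^v,\qquad\Lambda\epsilon=2\sum_v\psi_v\psi_{v+1}e_v\le\sqrt b .$$

We also have $\Lambda\ge\Lambda_0-b\ge1/2$, since $\Lambda$ is at least every diagonal entry. It follows that

$$|\Lambda-\Lambda_0|\le\sqrt b,\qquad\epsilon\le2\sqrt b,\qquad\sum_v\pi_v(\Lambda_0-c_vz^v)\le b+\sqrt b .$$

Every limit point $(z,\pi)$ therefore has $\pi$ supported on the maximizing speeds. The value $z=1$ is excluded, since it would make the right side of (7) diverge. Along the staircase of possible pairs $(z,\bar v)$, that right side increases strictly from $\ell$ to $\infty$. The limit point is thus unique and is the one stated.

Consider $k$ consecutive gaps during $t$ steps. The probability that the path of Result 2 is not constant over these gaps is at most $k\bar\tau\epsilon$. The probability that one of the adjacent cars changes speed is at most $(k+1)t\epsilon$. Outside these events the configuration coincides with a uniform state.

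At most $V\Theta/\ell+1$ cars can reach the detector during one interval, so its data are bounded functions of finitely many cars and steps. Viewing the road from a fixed cell weights a configuration by the spacing that contains this cell. The spacings have exponential tails, uniformly for small $b$. The detector data therefore converge as well, with weights $\omega_u=\rho\pi_us_u$. The same tail bound gives their continuity in $\rho$ at fixed $b$.

**Variance of the count.** Let $X=\ell+g+u\tau$ be the spacing, with mean $s$, variance $\sigma^2$ and third cumulant $\kappa$. Let $R_0$ and $R_1$ be the distances to the next car from the two ends of an interval of $u\Theta$ cells. Then

$$s\mathcal N-u\Theta=R_1-R_0-\sum_{i=1}^{\mathcal N}(X_i-s).$$

The count $\mathcal N$ is a stopping time for $R_0,X_1,X_2,\dots$. By Wald's identities the sum has mean zero and variance $\sigma^2n_u$, and it is uncorrelated with $R_0$. Both $R_0$ and $R_1$ have variance

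$$\eta^2=\frac{\langle X^3\rangle}{3s}-\frac{\langle X^2\rangle^2}{4s^2}-\frac1{12}\le\frac{s^2}{12}+\frac{\sigma^2}2+\frac\kappa{3s}.$$

The triangle inequality for standard deviations gives

$$\sqrt{\eta^2+\sigma^2n_u}-\eta\;\le\;s\sqrt{{\rm Var}\,\mathcal N}\;\le\;\sqrt{\eta^2+\sigma^2n_u}+\eta .$$

These bounds remain valid if $\eta$ is replaced by an upper bound.

The cumulants follow by differentiating $\ln\hat w$ and $\ln\hat h$. The second and third cumulants of $\tau$ are 46.41 and 595.4 in window 1, and 47.82 and 623.8 in window 2. Those of $g$ are about 33.2 and 10. For $\Theta=300$ we obtain:

| $j$ | $u$ | $s$ | $\sigma^2$ | $n_u$ | bound on $\eta$ | ${\rm Var}\,\mathcal N_u$ |
|---|---|---|---|---|---|---|
| 1 | 4 | 60.80 | 776 | 19.737 | 30.1 | 2.5 to 6.8 |
| 1 | 8 | 96.36 | 3003 | 24.907 | 57.8 | 5.2 to 12.3 |
| 2 | 8 | 97.24 | 3094 | 24.680 | 58.6 | 5.2 to 12.4 |
| 2 | 14 | 151.24 | 9406 | 27.771 | 102 | 7.6 to 17.0 |

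At the centre of a window both weights $\omega$ equal $1/2$.

- In window 1, (10) is at most $1.62-2.35<0$.
- In window 2, (10) lies between $-0.26$ and $0.532$. Conditioning on the speed also gives $\Theta^2{\rm Var}\,J_{\rm loc}\ge8.78$ and $\Theta^2{\rm Var}\,\rho_{\rm loc}\ge0.363$. Hence $|cc|<0.3$.

## Appendix D: The downstream front of a jam

For $b=0$ and $z=z_0$ we have $M(0,0)=M(u_1,u_1)=\Lambda$, and all other diagonal entries are smaller. Put $r(u_1)=1$ and $r(v)=0$ for $v>u_1$, and set

$$r(v)=\frac{M(v,v+1)\,r(v+1)}{\Lambda-M(v,v)}\qquad(1\le v<u_1).$$

Then $(Mr)(v)=\Lambda r(v)$ for $v\ge1$. Equation (5) defines a chain $Q$ on $\{1,\dots,u_1\}$, which we start at 1 and which ends in $u_1$.

For $u\ge1$ let $H_v(u,d)=G(v,u,d)z^dr(u)$. If $v\ge1$, its total mass is $\gamma r(v)$.

Suppose that the leader follows $Q$, that the follower has speed $v$, and that the leader's speed and the gap have weights $H_v$. By (2) and (3), the weight of $(v',u',d')$ after one step is

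$$\sum_{u\ge1}T(v,v')W(v',u,d'-u')\,z^{d'+v'-u'}r(u)Q(u,u')=\frac{M(v,v')}\Lambda\big[H_{v'}(u',d')-\delta_{v',0}E(u',d')\big].\tag{D1}$$

The correction is the missing term $u=0$ of (2):

$$E(u',d')=\delta_{u',1}\,a_0z^{d'}r(1)\,W(0,0,d'-1).$$

**Waiting.** For $b=0$ a car cannot start while its leader stands. Moreover, $W(0,0,g)=\hat w(\Lambda)/\Lambda$ for $0\le g<V$, and it vanishes otherwise. Thus $E=CA_0$, where $A_0$ is the distribution of $(u,d)$ just after the leader has started, and

$$C=a_0z\,r(1)\,\gamma/\Lambda .$$

Let $S$ be the one-step evolution restricted to a follower that stays at rest. For $v=v'=0$, (D1) reads $H_0=E+H_0S$. Each application of $S$ increases the gap, so iteration terminates at every fixed $d$. This gives

$$H_0/C=\sum_{t\ge0}A_0S^t .$$

The total mass of the right side is the mean delay of the start. A profile of $\tau$ steps can leave speed zero in any one of its steps, so the mass of $H_0$ is

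$$\hat h(z)\sum_\tau w(\tau)\,\tau\,\Lambda^{\tau-1}a_0z\,r(1)=C\bar\tau .$$

The mean delay is therefore $\bar\tau$.

**Acceleration.** Apply (D1) with $v=0$ and $v'=1$ to $H_0/C$. At the moment when the follower starts, $(u,d)$ has the distribution $H_1/(\gamma r(1))$.

For $v\ge1$, (D1) shows that the follower changes its speed with probability $Q(v,v')$. It also shows that the conditional distribution of $(u,d)$ becomes $H_{v'}/(\gamma r(v'))$. By induction this holds given the whole history of the follower's speed since its start. The follower therefore performs the chain $Q$.

At $v=u_1$ only constant profiles contribute to $H_v$, so the gap is distributed as $u_1\tau+g$. The motion of a car is independent of the gaps and random choices behind it. The argument thus applies to each car in turn, which proves Result 6.

## References

[1] W. Knospe, L. Santen, A. Schadschneider, and M. Schreckenberg, Phys. Rev. E **70**, 016115 (2004).

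[2] K. Nagel and M. Schreckenberg, J. Physique I **2**, 2221 (1992).

[3] W. Knospe, L. Santen, A. Schadschneider, and M. Schreckenberg, J. Phys. A **33**, L477 (2000).

[4] J. Tian et al., *Cellular automata approach to synchronized traffic flow modelling*, arXiv:1805.05555.

[5] H. K. Lee, R. Barlovic, M. Schreckenberg, and D. Kim, Phys. Rev. Lett. **92**, 238702 (2004).

[6] J. Tian, M. Treiber, S. Ma, B. Jia, and W. Zhang, arXiv:1412.0445.

[7] M. Schreckenberg, A. Schadschneider, K. Nagel, and N. Ito, Phys. Rev. E **51**, 2939 (1995).

[8] M. R. Evans, S. N. Majumdar, and R. K. P. Zia, J. Phys. A **37**, L275 (2004).

[9] C. Furtlehner, J.-M. Lasgouttes, and M. Samsonov, arXiv:1109.1761.

[10] Lam Thi Nhung, Ngo Phuoc Nguyen Ngoc, and Huynh Anh Thi, arXiv:2604.01796.

[11] Y. E. Dai, A. Schadschneider, and M. Schreckenberg, arXiv:2608.04731.

[12] G. F. Newell, Transp. Res. B **36**, 195 (2002).

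[13] K. Nishinari, M. Treiber, and D. Helbing, Phys. Rev. E **68**, 067101 (2003).

[14] P. Wagner, Transp. Res. B **46**, 1384 (2012).

[15] A. Borodin and P. L. Ferrari, Commun. Math. Phys. **325**, 603 (2014); see also arXiv:1506.03910, Sec. 3.

[16] P. Diaconis and J. A. Fill, Ann. Probab. **18**, 1483 (1990).

[17] L. Neubert, L. Santen, A. Schadschneider, and M. Schreckenberg, Phys. Rev. E **60**, 6480 (1999).

[18] J. F. C. Kingman, Quart. J. Math. **12**, 283 (1961).

[19] R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985), Sec. 8.4.

[20] S. Karlin, *Total Positivity* (Stanford University Press, 1968).
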